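# Real interpolation of Besov spaces off the diagonal and refined Sobolev embeddings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute in closed form the real interpolation space $[L^{q_0}(A_0),L^{q_1}(A_1)]_{\theta,r}$ for every couple $(A_0,A_1)$ and every $r$. We also give a closed formula for the real interpolation spaces of two Besov spaces, a problem raised by Peetre. It extends to Triebel–Lizorkin couples and mixed couples of different smoothness. The resulting spaces form a scale with six parameters. We determine all the embeddings within this scale, and we give sharp conditions for embeddings into Lorentz spaces.

## 1 Introduction

This article takes up the interpolation problem behind the refined Sobolev inequalities of D. Chamorro and P.-G. Lemarié-Rieusset [6]. Throughout, $0<\theta<1$ and
$$s=(1-\theta)s_0+\theta s_1,\qquad \frac1p=\frac{1-\theta}{p_0}+\frac{\theta}{p_1},\qquad \frac1q=\frac{1-\theta}{q_0}+\frac{\theta}{q_1}.$$
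Suppose that $s_0>0>s_1$, $s=0$ and $p_0\neq p_1$. Extending a result of H. Bahouri and A. Cohen [2], the paper [6] studies the inequality
$$\|f\|_{L^{p,\rho}}\le C\|f\|_{\dot B^{s_0,p_0}_{q_0}}^{1-\theta}\|f\|_{\dot B^{s_1,p_1}_{q_1}}^{\theta}.\tag{1}$$
It is proved there for $\rho>q$ and disproved for $\rho<q$. The endpoint $\rho=q$ is reached under restrictions such as $q_0=q_1$ or $p_0\le q_0\le q_1\le p_1$. The authors observe that (1) is an embedding theorem for the case $r=1$ of the space
$$\big[\dot B^{s_0,p_0}_{q_0},\dot B^{s_1,p_1}_{q_1}\big]_{\theta,r},\tag{2}$$
and that this space is hard to handle.

The description of (2) is a problem of Peetre [15, p. 110]. On the diagonal $r=q$ it follows from the Lions–Peetre formula $[L^{q_0}(A_0),L^{q_1}(A_1)]_{\theta,q}=L^q([A_0,A_1]_{\theta,q})$, see [14]. Cwikel [7] showed that this formula has no extension of the same shape to $r\ne q$.

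Krepkogorskii [12] treated the Besov couples with $q_i=p_i$, and Triebel–Lizorkin couples of different smoothness. Related results are in [1] and in [4], where Peetre's question is recalled as open. More recently, Q. Yang, H. Yang, B. Zou and J. He [18, 19] have put forward a solution. They express the $K$-functional through nonlinear functionals of the wavelet coefficients, with separate descriptions according to the relations between the indices. We do not use their work.

Our aim is a single explicit formula, simple enough to settle the embedding theory of these spaces. The first theorem extends the Lions–Peetre formula to every $r$.

**Theorem 1.** *Let $(A_0,A_1)$ be a couple of quasi-Banach spaces and $(\Omega,\mu)$ a $\sigma$-finite measure space. Let $0<q_0,q_1,r\le\infty$, with $\kappa=\frac1{q_0}-\frac1{q_1}\neq0$. For strongly measurable $f:\Omega\to A_0+A_1$,*
$$\|f\|_{[L^{q_0}(A_0),L^{q_1}(A_1)]_{\theta,r}}\simeq\big\|y^{-1/q_0}K(y^{\kappa},f(x);A_0,A_1)\big\|_{L^{q,r}(\Omega\times(0,\infty),\,d\mu\,dy)},$$
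*and one side is finite if and only if the other is.*

When $q_0=q_1$ there is no difficulty, since $K(t,f)\simeq\|K(t,f(\cdot))\|_{L^q}$.

We now define the spaces that will describe (2). Let $s,a,b\in\mathbb R$, $0<p<\infty$ and $0<q,r\le\infty$. If $q=\infty$, we require $b=0$ and put $qb=0$. Denote by $g^*$ the decreasing rearrangement of $g$, and set
$$c(j,l)=2^{js+l/p}(\Delta_jf)^*(2^l),\qquad (j,l)\in\mathbb Z^2,$$
$$\Gamma_\nu=\big\{(j,l):\ c(j,l)>0,\quad \nu\le aj+l-qb\log_2c(j,l)<\nu+1\big\}.$$
The space $\dot B^{s,p}_{q,r}(a,b)$ consists of the $f$ for which
$$\|f\|_{\dot B^{s,p}_{q,r}(a,b)}=\Big\|\big(\|c\|_{\ell^q(\Gamma_\nu)}\big)_{\nu\in\mathbb Z}\Big\|_{\ell^r}<\infty.\tag{3}$$
For $b\ne0$, this is equivalent to the Lorentz quasi-norm of $2^{-(aj+l)/(qb)}c(j,l)$ in $L^{q,r}(\mathbb Z^2)$, the point $(j,l)$ having mass $2^{(aj+l)/b}$. For $r=q$ we recover the quasi-norm of $(2^{js}\Delta_jf)_j$ in $\ell^q(L^{p,q})$. For $q=p$ and $b=1$ we recover Krepkogorskii's spaces.

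**Theorem 2.** *For $i=0,1$, let $A_i$ be either $\dot B^{s_i,p_i}_{q_i}$ or $\dot F^{s_i,p_i}_{w_i}$, and in the second case put $q_i=p_i$. All exponents range over $(0,\infty]$. Assume that $p_0\ne p_1$ and, if a Triebel–Lizorkin space occurs, that $s_0\neq s_1$. Then, for $0<r\le\infty$,*
$$[A_0,A_1]_{\theta,r}=\dot B^{s,p}_{q,r}(a,b),\qquad a=\frac{s_0-s_1}{1/p_0-1/p_1},\qquad b=\frac{1/q_0-1/q_1}{1/p_0-1/p_1}.$$

Thus $(a,1,b)$ is the direction of the segment joining the two points $(s_i,1/p_i,1/q_i)$. The theorem allows Sobolev spaces, Hardy spaces and $BMO$ to be paired with a Besov space of different smoothness.

If $p_0=p_1$ and $s_0\ne s_1$, the answer is classically $\dot B^{s,p}_r$. The remaining Besov couples are covered by Theorem 1, the sentence after it and Lemma 2.1. So are the Triebel–Lizorkin couples with $s_0=s_1$ and finite $p_i$. We leave aside only the couples with $s_0=s_1$ that mix the two scales or contain a space $\dot F^{s,\infty}_w$ with $w<\infty$.

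Our next result gives all the embeddings between the spaces (3). To $X=\dot B^{s,p}_{q,r}(a,b)$ we attach the sequence space
$$\mathbf t(X)=\begin{cases}\ell^r&\text{if }a\ne n,\\ \ell^{q,r}&\text{if }a=n,\ b\neq0,\\ \ell^q&\text{if }a=n,\ b=0.\end{cases}$$

**Theorem 3.** *Let $X=\dot B^{s,p}_{q,r}(a,b)$ and $X'=\dot B^{s',p'}_{q',r'}(a',b')$ on $\mathbb R^n$. Then $X\subset X'$ if and only if $s-n/p=s'-n/p'$ and one of the following holds:*

1) *$p<p'$ and $\mathbf t(X)\subset\mathbf t(X')$;*
2) *$p=p'$, $r\le r'$, $a\neq a'$, $q\le r'$ and $r\le q'$;*
3) *$p=p'$, $r\le r'$, $a=a'$ and $q<q'$;*
4) *$p=p'$, $r\le r'$, $a=a'$, $q=q'$, and either $b=b'$ or $r\le q\le r'$.*

*Consequently, $X=X'$ if and only if $(s,p,q,r)=(s',p',q',r')$ and either $r=q$ or $(a,b)=(a',b')$. Moreover, $X$ is a Besov space if and only if $p=q=r$.*

So, off the diagonal, an interpolation space determines the line along which it was interpolated, and none of the six parameters is redundant. We finally return to Lorentz spaces.

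**Theorem 4.** *Let $X=\dot B^{s,p}_{q,r}(a,b)$ and $0<\rho\le\infty$. Assume that $\frac1P=\frac1p-\frac sn$ with $1<P<\infty$.*

1) *If $s=0$ and $a\ne0$, then $X\subset L^{p,\rho}$ if and only if*
$$\max(q,r)\le\rho,\qquad r\le\min(p,2),\qquad\text{and the case } p=r=2<q\text{ is excluded}.$$
2) *If $s>0$, then $X\subset L^{P,\rho}$ if and only if $\mathbf t(X)\subset\ell^\rho$.*

Taking $r=\min(q,1)$, we see that (1) holds at $\rho=q$ for all $q_0$ and $q_1$. Its right-hand side can even be replaced by the smaller quantity (3). Multiplicative inequalities of this kind are also studied in [5], and embeddings between Besov–Lorentz and Triebel–Lizorkin–Lorentz spaces in [16].

To our knowledge, Theorem 1, the closed formula of Theorem 2 outside the classical cases and those of [12], and the criteria of Theorems 3 and 4 for $r\ne q$ are new.

Section 2 collects the tools. Section 3 proves Theorems 1 and 2 and the sufficiency parts of Theorems 3 and 4. Section 4 shows that the conditions are sharp.

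## 2 Function spaces and real interpolation

Implicit constants depend only on the dimension, the parameters and the quasi-norm constants. Embeddings are continuous. Distributions are taken modulo polynomials, and $\Delta_j$ denotes the homogeneous dyadic blocks.

A family of positive numbers is called *lacunary* if each interval $[t,2t]$ contains a bounded number of its members. All the $\ell^w$ quasi-norms of such a family, $0<w\le\infty$, are comparable.

As usual, $K(t,f;A_0,A_1)$ is the infimum of $\|f_0\|_{A_0}+t\|f_1\|_{A_1}$ over all decompositions $f=f_0+f_1$. The quasi-norm of $[A_0,A_1]_{\theta,r}$ is that of $t^{-\theta}K(t,f)$ in $L^r(dt/t)$. We use the following facts from [3, §3.10, §3.11, Chapter 5].

- Every quasi-norm is equivalent to one of which some power is subadditive. In particular, series with geometrically decaying terms can be summed.
- One has $\|f\|_{[A_0,A_1]_{\theta,r}}\lesssim\|f\|_{A_0}^{1-\theta}\|f\|_{A_1}^\theta$. Conversely, a linear estimate $\|Tf\|_Z\lesssim\|f\|_{A_0}^{1-\theta}\|f\|_{A_1}^\theta$ extends $T$ to $[A_0,A_1]_{\theta,\varepsilon}$ for small $\varepsilon>0$.
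- (Reiteration.) If $[A_0,A_1]_{\theta_i,\varepsilon}\subset Z_i\subset[A_0,A_1]_{\theta_i,\infty}$ for $i=0,1$, with $\theta_0\ne\theta_1$, then $[Z_0,Z_1]_{\theta,r}=[A_0,A_1]_{(1-\theta)\theta_0+\theta\theta_1,r}$.
- For $p_0\ne p_1$, one has $[L^{p_0},L^{p_1}]_{\theta,\rho}=L^{p,\rho}$, also for $\ell^2$-valued functions.

For $p<\infty$ we also use the standard equivalences
$$\|g\|_{L^{p,\rho}}\simeq\big\|(2^{l/p}g^*(2^l))_l\big\|_{\ell^\rho}\simeq\big\|(\|g\mathbf 1_{\{2^\nu\le|g|<2^{\nu+1}\}}\|_{L^p})_\nu\big\|_{\ell^\rho}.\tag{4}$$

**Definition 2.1.** For a sequence $G=(G_j)_{j\in\mathbb Z}$ of functions on $\mathbb R^n$, put
$$\|G\|_{\mathcal B^{s,p}_q}=\big\|(2^{js}\|G_j\|_{L^p})_j\big\|_{\ell^q},\qquad \|G\|_{\mathcal F^{s,p}_w}=\big\|\,\|(2^{js}G_j)_j\|_{\ell^w}\big\|_{L^p}.$$
The spaces $\dot B^{s,p}_q$ and, for $p<\infty$, $\dot F^{s,p}_w$ consist of the $f$ such that $(\Delta_jf)_j$ lies in the corresponding lattice.

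Expand $f=\sum\lambda^e_Q\psi^e(2^jx-k)$ in the Lemarié–Meyer wavelets [13], where $Q=2^{-j}(k+[0,1)^n)$. Set
$$\lambda_Q=\max_e|\lambda_Q^e|,\qquad W_jf=\sum_{|Q|=2^{-jn}}\lambda_Q\mathbf 1_Q,\qquad Wf=(W_jf)_j.$$
Replacing $\Delta_jf$ by $W_jf$ in Definition 2.1 gives equivalent quasi-norms. Moreover, every family of coefficients with finite quasi-norm comes from an element of the space [9].

For $p=\infty$, we have $\dot F^{s,\infty}_\infty=\dot B^{s,\infty}_\infty$. For $w<\infty$, the space $\dot F^{s,\infty}_w$ of [8] is given by the Carleson condition
$$\sup_R|R|^{-1}\sum_{Q\subset R}|Q|(2^{js}\lambda_Q)^w<\infty,$$
where $R$ runs over the dyadic cubes. It is contained in $\dot B^{s,\infty}_\infty$.

The next lemma is a standard transfer argument, compare [8].

**Lemma 2.1.** *Let $A_0,A_1$ be Besov spaces or Triebel–Lizorkin spaces with finite $p$, and let $\mathcal A_0,\mathcal A_1$ be the corresponding lattices. For $G=(\Delta_jf)_j$ and for $G=Wf$,*
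$$K(t,f;A_0,A_1)\simeq K(t,G;\mathcal A_0,\mathcal A_1).$$
*For $G=Wf$, the bound $\lesssim$ remains true when $A_0=\dot F^{s,\infty}_w$ and $\mathcal A_0=\mathcal F^{s,\infty}_w$.*

***Proof.*** The bound $\gtrsim$ follows by sublinearity. For the converse, let $G=G^0+G^1$, and take $\varepsilon<1$ smaller than all the exponents.

If $G=Wf$, then $\lambda_Q^\varepsilon$ is the mean of $|G_j|^\varepsilon$ over $Q$. If $G=(\Delta_jf)_j$, the sub-mean value inequality for band-limited functions [17] gives
$$\lambda_Q^\varepsilon\lesssim\sum_{|m-j|\le C}2^{jn}\int(1+|2^jy-k|)^{-n-1}|G_m(y)|^\varepsilon dy.$$
In both cases, assign $Q$ to an index $i\in\{0,1\}$ for which this bound holds with $G^i$ in place of $G$, up to a factor $2$. This splits the wavelet series as $f=f_0+f_1$, with
$$W_jf_i\lesssim\sum_{|m-j|\le C}\big(M|G^i_m|^\varepsilon\big)^{1/\varepsilon},$$
where $M$ is the Hardy–Littlewood maximal operator. The scalar and Fefferman–Stein maximal inequalities give $\|f_i\|_{A_i}\lesssim\|G^i\|_{\mathcal A_i}$.

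For the last assertion, the cubes assigned to $0$ satisfy $|Q|\lambda_Q^w\lesssim\int_Q|G_j^0|^w$ by Hölder's inequality. Summing over $Q\subset R$ gives the Carleson condition. ∎

Applying the lemma to $L^{p_i}=\dot F^{0,p_i}_2$, we obtain, for $1<p<\infty$ and $0<\rho\le\infty$,
$$\|f\|_{L^{p,\rho}}\simeq\|Sf\|_{L^{p,\rho}},\qquad Sf=\Big(\sum_j(W_jf)^2\Big)^{1/2}.\tag{5}$$

**Lemma 2.2.** *Let $0<\varepsilon<p<\infty$ and $0<\rho\le\infty$, and let $E_{j,l}\subset\mathbb R^n$ have measure at most $2^{l+1}$. For every array $x\ge0$ on $\mathbb Z^2$,*
$$\Big\|\Big(\sum_{j,l}\big(2^{-l/p}x(j,l)\big)^\varepsilon\mathbf 1_{E_{j,l}}\Big)^{1/\varepsilon}\Big\|_{L^{p,\rho}}\lesssim\|x\|_{\ell^\rho_l(\ell^\varepsilon_j)}.$$

***Proof.*** Taking powers, we may assume that $\varepsilon=1<p$. Let $g$ be the function on the left. Averaging $g$ over sets of measure $2^m$ gives
$$2^{m/p}g^*(2^m)\le2\sum_l2^{(m-l)/p}\min(1,2^{l-m})\sum_jx(j,l).$$
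The kernel decays geometrically in $|m-l|$, and we conclude by (4). ∎

## 3 Interpolation formulas and embeddings: the proofs

Everything rests on one lemma: an inner norm taken along lacunary weights has no effect on the interpolation space. Without inner norms, the lemma reduces to the known description for weighted Lebesgue spaces, due to Gilbert [11], Lizorkin and Freitag [10]. Such weights are also the basis of [12].

Let $\Lambda=\Omega\times\mathbb Z$, with the product $\omega$ of $\mu$ and counting measure. The *rows* are the sets $\{x\}\times\mathbb Z$. When $\Omega=\mathbb Z$ with counting measure, we also consider the *columns* $\mathbb Z\times\{l\}$.

For $i=0,1$, choose a family $\mathcal L_i$ of lines, consisting of the rows or of the columns, and an exponent $0<w_i\le\infty$. Let $\tau>0$ be a measurable function on $\Lambda$, uniformly lacunary on the lines of both families. The quasi-norm of $u$ in $Y_i$ is obtained by taking the $\ell^{w_i}$ quasi-norm of $\tau^{-i}u$ on each line of $\mathcal L_i$, and then the $L^{q_i}$ quasi-norm over the set of lines.

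Put $e_i=q/q_i$, with $e_0=e_1=1$ if $q=\infty$, and $\gamma=e_0-e_1$. For $c\ge0$, define
$$\Gamma_\nu=\{c>0,\ 2^\nu\le\tau c^{-\gamma}<2^{\nu+1}\},\qquad N_\nu=\|c\mathbf 1_{\Gamma_\nu}\|_{L^q(\omega)},\qquad\mathcal N(c)=\|(N_\nu)_\nu\|_{\ell^r}.$$
We call the $\Gamma_\nu$ *groups*. Replacing $\tau c^{-\gamma}$ by a fixed nonzero power of it, or multiplying it by a constant, gives an equivalent functional, uniformly in that constant. Indeed, each old group meets boundedly many new ones, and conversely.

**Lemma 3.1.** *For $0<q_0,q_1,r\le\infty$, and whatever the exponents $w_0,w_1$,*
$$\|u\|_{[Y_0,Y_1]_{\theta,r}}\simeq\mathcal N(\tau^{-\theta}|u|).$$

***Proof.*** Assume $u\ge0$ and let $c=\tau^{-\theta}u$.

*Thin sets.* We have $e_0=1+\theta\gamma$ and $e_1=1-(1-\theta)\gamma$. Hence, on $\Gamma_\nu$,
$$u\simeq2^{\nu\theta}c^{e_0},\qquad u/\tau\simeq2^{-\nu(1-\theta)}c^{e_1}.$$
Call $E\subset\Gamma_\nu$ *thin* if it meets each line of both families at most once. The inner norms disappear on such a set. If $E$ is thin and not null, we therefore have
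$$\|u\mathbf 1_E\|_{Y_0}\simeq2^{\nu\theta}\|c\mathbf 1_E\|_q^{e_0},\qquad\|u\mathbf 1_E\|_{Y_1}\simeq2^{-\nu(1-\theta)}\|c\mathbf 1_E\|_q^{e_1}.\tag{6}$$

Suppose that $N_\nu<\infty$. On $\Gamma_\nu$, the size of $c$ determines the size of $\tau$. So the values of $c$ on the intersection of $\Gamma_\nu$ with a line are lacunary. Rank the points of this intersection by decreasing value of $c$, breaking ties by the order of $\mathbb Z$. The value at rank $k$ is at most $C2^{-2\delta k}$ times the largest one, for a fixed $\delta>0$.

For $\mathbf k=(k_0,k_1)\in\mathbb N^2$, let $E_\nu^{\mathbf k}$ be the set of points of $\Gamma_\nu$ having rank $k_i$ for the family $\mathcal L_i$, $i=0,1$. These sets are thin, they partition $\Gamma_\nu$ up to a null set, and
$$\|c\mathbf 1_{E_\nu^{\mathbf k}}\|_q\lesssim2^{-\delta(k_0+k_1)}N_\nu.\tag{7}$$

*Upper bound.* Assume $0<\mathcal N(c)<\infty$. Fix a small $\eta>0$ and an index $\mathbf k$, and put
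$$M_\nu=2^{-\delta(k_0+k_1)}\sup_{m}2^{-\eta|\nu-m|}N_m,\qquad t_\nu=2^\nu M_\nu^\gamma.$$
Then $\|(M_\nu)\|_{\ell^r}\lesssim2^{-\delta(k_0+k_1)}\mathcal N(c)$, and $2^{-\eta}\le M_{\nu+1}/M_\nu\le2^\eta$. By (6) and (7),
$$\|u\mathbf 1_{E_\nu^{\mathbf k}}\|_{Y_0}\lesssim t_\nu^\theta M_\nu,\qquad\|u\mathbf 1_{E_\nu^{\mathbf k}}\|_{Y_1}\lesssim t_\nu^{\theta-1}M_\nu.$$
For small $\eta$, the first bound increases geometrically in $\nu$, the second decreases geometrically, and $2^{1/2}\le t_{\nu+1}/t_\nu\le2^{3/2}$.

Cutting the sum $u^{\mathbf k}=\sum_mu\mathbf 1_{E_m^{\mathbf k}}$ at $m=\nu$ gives $K(t_\nu,u^{\mathbf k})\lesssim t_\nu^\theta M_\nu$. Thus
$$\|u^{\mathbf k}\|_{[Y_0,Y_1]_{\theta,r}}\lesssim2^{-\delta(k_0+k_1)}\mathcal N(c),$$
and it remains to sum over $\mathbf k$.

*Lower bound.* Restricting $u$ to a subset does not move points from one group to another. By monotone convergence, we may therefore assume that every $N_\nu$ is finite.

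Fix $\nu$ with $N_\nu>0$ and put $t_\nu=2^\nu N_\nu^\gamma$. By (7), one of boundedly many sets $E=E_\nu^{\mathbf k}$ satisfies $\|c\mathbf 1_E\|_q\simeq N_\nu$. If $u=u_0+u_1$, then $E$ is covered by the two thin sets $E\cap\{|u_i|\ge u/2\}$. On one of them, the $L^q$ quasi-norm of $c$ is still comparable to $N_\nu$. So (6) gives
$$K(t_\nu,u)\gtrsim t_\nu^\theta N_\nu.$$

Now fix $m\in\mathbb Z$ and consider the indices $\nu$ with $2^m\le t_\nu<2^{m+1}$. They satisfy $N_\nu\lesssim2^{-m\theta}K(2^m,u)$. These $N_\nu$ are lacunary: there is only one if $\gamma=0$, and $N_\nu\simeq2^{(m-\nu)/\gamma}$ otherwise. Their $\ell^r$ quasi-norm thus obeys the same bound. We conclude by taking the $\ell^r$ quasi-norm in $m$. ∎

Below we write $\overline Y_i$ for the choice $w_i=\infty$, and $\underline Y_i$ for the choice $w_i=\varepsilon$ with $\varepsilon$ small. By Lemma 3.1, the two couples have the same interpolation spaces.

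***Proof of Theorem 1.*** We use rows, with $\tau(x,k)=2^k$ and $u(x,k)=K(2^k,f(x))$.

If $f=f_0+f_1$, then $u(x,k)\le\|f_0(x)\|_{A_0}+2^k\|f_1(x)\|_{A_1}$. Hence
$$K(t,u;\overline Y_0,\overline Y_1)\le K(t,f;L^{q_0}(A_0),L^{q_1}(A_1)).$$

Conversely, let $u=u_0+u_1$ with $u_i\in\underline Y_i$, where $\varepsilon$ is so small that both $A_i$ are $\varepsilon$-normable. For almost every $x$, we have $u(x,k)\to0$ as $k\to-\infty$ and $2^{-k}u(x,k)\to0$ as $k\to+\infty$. Choose decompositions $f=\varphi_k+\chi_k$ with
$$\|\varphi_k(x)\|_{A_0}+2^k\|\chi_k(x)\|_{A_1}\lesssim u(x,k).$$
They can be taken strongly measurable: write $f$ as a series of countably valued functions whose terms are pointwise $O(2^{-m}u(x,k))$ for the quasi-norm $K(2^k,\cdot)$, and split each value.

The differences $d_k=\varphi_{k+1}-\varphi_k=\chi_k-\chi_{k+1}$ satisfy $\|d_k\|_{A_0}+2^k\|d_k\|_{A_1}\lesssim u(\cdot,k)$, and $f=\sum_kd_k$ in $A_0+A_1$. Put
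$$f_i(x)=\sum_k\frac{u_i(x,k)}{u(x,k)}d_k(x),$$
with $f_i(x)=0$ where $f(x)=0$. Then $f=f_0+f_1$ and $\|f_i\|_{L^{q_i}(A_i)}\lesssim\|u_i\|_{\underline Y_i}$.

By Lemma 3.1, the interpolation quasi-norm of $f$ is therefore equivalent to $\mathcal N(c)$, where $c=2^{-k\theta}u$ and $\gamma=q\kappa$. We may take as groups the dyadic level sets of
$$v=c\,\tau^{-1/\gamma}=2^{-k/(q_0\kappa)}u.$$
Since $c^q=v^q2^{k/\kappa}$, formula (4) identifies $\mathcal N(c)$ with the quasi-norm of $v$ in $L^{q,r}(2^{k/\kappa}\omega)$. Finally, the interval $\{y:2^k\le y^\kappa<2^{k+1}\}$ has length comparable to $2^{k/\kappa}$, and on it $y^{-1/q_0}K(y^\kappa,f(x))\simeq v(x,k)$. ∎

***Proof of Theorem 2.*** Let $G=(\Delta_jf)_j$ or $G=Wf$. We prove the theorem for both choices, so that $W_jf$ may replace $\Delta_jf$ in (3). On $\Lambda=\mathbb Z^2$, put
$$h(j,l)=G_j^*(2^l),\qquad u=2^{js_0+l/p_0}h,\qquad\tau=2^{j(s_0-s_1)+l(1/p_0-1/p_1)}.$$
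Let $\mathcal L_i$ be the rows ($j$ fixed) if $A_i$ is a Besov space, and the columns ($l$ fixed) otherwise. The hypotheses of the theorem ensure that $\tau$ is lacunary on these lines. Moreover,
$$c=\tau^{-\theta}u=2^{js+l/p}h,\qquad\tau c^{-\gamma}=(2^{aj+l}c^{-qb})^{1/p_0-1/p_1},$$
so $\mathcal N(c)$ is equivalent to (3). By Lemma 2.1, it suffices to compare $\mathcal N(c)$ with the quasi-norm of $G$ in $[\mathcal A_0,\mathcal A_1]_{\theta,r}$. We first exclude the spaces $\dot F^{s,\infty}_w$ with $w<\infty$, and we regard $\dot F^{s,\infty}_\infty$ as a Besov space.

*Lower bound.* If $G=G^0+G^1$, then $h(j,l)\le(G_j^0)^*(2^{l-1})+(G_j^1)^*(2^{l-1})$. For a Besov space we use
$$\sup_l2^{l/p_i}(G^i_j)^*(2^{l-1})\lesssim\|G_j^i\|_{L^{p_i}}.$$
For a Triebel–Lizorkin space we use (4) and
$$\sup_j2^{js_i}(G^i_j)^*(2^{l-1})\le\big(\sup_j2^{js_i}|G_j^i|\big)^*(2^{l-1}).$$
We obtain $K(t,u;\overline Y_0,\overline Y_1)\lesssim K(t,G;\mathcal A_0,\mathcal A_1)$, and Lemma 3.1 applies.

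*Upper bound.* Assume $\mathcal N(c)<\infty$. Then $c$ is bounded, and $h(j,l)\to0$ as $l\to+\infty$ because $p<\infty$. For each $j$, the sets
$$E_{j,l}=\{h(j,l+1)<|G_j|\le h(j,l)\}\tag{8}$$
partition $\{G_j\neq0\}$ up to a null set, and $|E_{j,l}|\le2^{l+1}$. Define a linear map on arrays by
$$(Tx)_j=G_j\sum_l\frac{x(j,l)}{u(j,l)}\mathbf 1_{E_{j,l}},$$
omitting the empty sets. Then $Tu=G$ and, for $i=0,1$,
$$2^{js_i}|(Tx)_j|\le\sum_l2^{-l/p_i}\,|\tau^{-i}x|(j,l)\,\mathbf 1_{E_{j,l}}.$$
So $T$ maps $\underline Y_i$ into $\mathcal A_i$, with a bound independent of $G$. This is immediate in the Besov case, and it follows from Lemma 2.2 in the Triebel–Lizorkin case. Interpolation and Lemma 3.1 give $\|G\|_{[\mathcal A_0,\mathcal A_1]_{\theta,r}}\lesssim\mathcal N(c)$.

*The spaces $\dot F^{s,\infty}_w$.* By symmetry, let $A_0=\dot F^{s_0,\infty}_w$, so that $p_1<\infty$. The inclusion $A_0\subset\dot B^{s_0,\infty}_\infty$ gives the lower bound.

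For the upper bound, take $G=Wf$ and $\mathcal A_0=\mathcal F^{s_0,\infty}_w$. Let $x\in\underline Y_0\cap\underline Y_1$ with $\|x\|_{\underline Y_0}=1$. The functions $\phi_l=\sum_j|x(j,l)|^\varepsilon\mathbf 1_{E_{j,l}}$ satisfy $\phi_l\le1$ and $\int\phi_l\le2^{l+1}$. For an integer $m\ge1$, put
$$B_l=\Big\{\sum_{l'<l}\phi_{l'}>m\Big\}.$$
On $B_l$ we have $\sum_{l'\le l-m}\phi_{l'}>1$, whence $|B_l|\le2^{l-m+2}$.

Split $Tx$ by cutting each $E_{j,l}$ into $E_{j,l}\setminus B_l$ and $E_{j,l}\cap B_l$. The first part has quasi-norm at most $(m+1)^{1/\varepsilon}$ in $\mathcal A_0$, since $\sum_l\phi_l\mathbf 1_{B_l^c}\le m+1$. The second has quasi-norm $\lesssim2^{-m/p_1}\|x\|_{\underline Y_1}$ in $\mathcal A_1$, by the previous estimate with $l$ shifted.

Optimizing in $m$, and using also $K(t,Tx)\lesssim t\|x\|_{\underline Y_1}$, we get for every $\eta\in(0,1)$
$$K(t,Tx)\lesssim t^\eta\|x\|_{\underline Y_0}^{1-\eta}\|x\|_{\underline Y_1}^\eta.$$
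Hence $T$ maps $[\underline Y_0,\underline Y_1]_{\eta,\varepsilon'}$ into $[\mathcal A_0,\mathcal A_1]_{\eta,\infty}$ for small $\varepsilon'$. Reiteration, with one value of $\eta$ on each side of $\theta$, completes the proof. ∎

**Remark 3.1.** The same proof applies to the inhomogeneous spaces, with $j$ restricted to $\mathbb N$.

We now turn to the embeddings. Fix $X=\dot B^{s,p}_{q,r}(a,b)$. For an array $c\geq0$ on $\mathbb Z^2$, write $\|c\|$ for the right-hand side of (3), and $\|c\|'$ for the analogue attached to $X'$. Put
$$c_f(j,l)=2^{js+l/p}(W_jf)^*(2^l),\qquad D_m=\{l+nj=m\},\qquad\mathbb H=\bigcup_{m\ge-1}D_m.$$

**Lemma 3.2.**

1) *The functional $\|\cdot\|$ is equivalent to a complete lattice quasi-norm, for which the translations of $\mathbb Z^2$ are uniformly bounded.*
2) *One has $\|f\|_X\simeq\|c_f\|\simeq\|c_f\mathbf 1_{\mathbb H}\|$.*
3) *For $c$ supported in $D_m$, one has $\|c\|\simeq\|c\|_{\mathbf t(X)}$, uniformly in $m$.*

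***Proof.*** A short segment through $(s,1/p,1/q)$ with direction $(a,1,b)$ realizes $X$ in Theorem 2. So Lemma 3.1 identifies $\|\cdot\|$ with an interpolation quasi-norm of lattices. A translation only adds a constant to $aj+l$. This proves 1).

The function $(W_jf)^*$ is constant on $(0,2^{-jn})$. Thus $c_f(j,l-k)=2^{-k/p}c_f(j,l)$ for $(j,l)\in D_{-1}$ and $k\geq0$. This gives 2).

On $D_m$, the groups are determined by $(a-n)j+m-qb\log_2c$. If $a\ne n$, the values of $c$ in each group are lacunary, and we find $\ell^r$. If $a=n$ and $b\ne0$, we find $\ell^{q,r}$ by (4). If $a=n$ and $b=0$, there is a single group. ∎

***Proof of Theorem 3, sufficiency.***

*Case 1).* On $D_m$, the array of $f$ for $X'$ equals $2^{-m(1/p-1/p')}c_f$. By Lemma 3.2, its restriction to $D_m$ has quasi-norm $\lesssim2^{-m(1/p-1/p')}\|c_f\|$. We sum over $m\ge-1$.

In the other cases the two arrays coincide, and we must prove that $\|c\|'\lesssim\|c\|$.

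*Case 2).* Let $\Gamma_\nu$ and $\Gamma'_{\nu'}$ be the two systems of groups. Since $a\ne a'$, the indices $\nu,\nu'$ and the size of $c$ determine $(j,l)$ up to boundedly many choices. Hence $c$ is lacunary on $\Gamma_\nu\cap\Gamma'_{\nu'}$. Let $e(\nu,\nu')$ be its supremum there. Using in turn $r\le q'$, Minkowski's inequality with $r\le r'$, and $q\le r'$, we get
$$\|c\|'\lesssim\|e\|_{\ell^{r'}_{\nu'}(\ell^{q'}_\nu)}\le\|e\|_{\ell^{r'}_{\nu'}(\ell^r_\nu)}\le\|e\|_{\ell^r_\nu(\ell^{r'}_{\nu'})}\le\|e\|_{\ell^r_\nu(\ell^q_{\nu'})}\le\|c\|.$$

*Case 3).* Divide the support of $c$ into the blocks
$$\{L\le aj+l<L+1,\ \ 2^k\le c<2^{k+1}\},\qquad (L,k)\in\mathbb Z^2.$$
They are finite when $\|c\|<\infty$, because $q<\infty$. Let $S_m$ index the blocks with cardinality in $[2^m,2^{m+1})$, and let $c_m$ be the restriction of $c$ to these blocks.

For both systems of groups, a block meets boundedly many groups, and a group meets boundedly many blocks for each $k$. Therefore
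$$\|c_m\|\simeq2^{m/q}\|(2^k)_{(L,k)\in S_m}\|_{\ell^r},\qquad\|c_m\|'\simeq2^{m/q'}\|(2^k)_{(L,k)\in S_m}\|_{\ell^{r'}}.$$
It follows that $\|c_m\|'\lesssim2^{-m(1/q-1/q')}\|c\|$, and we sum over $m\ge0$.

*Case 4).* If $b=b'$, the groups are the same. If $r\le q\le r'$, then $\|c\|'\le\|c\|_{\ell^q}\le\|c\|$. ∎

***Proof of Theorem 4, sufficiency.***

*Part 1).* Let $E_{j,l}$ be the sets (8) for $G=Wf$, and put
$$H_\nu=\Big(\sum_{(j,l)\in\Gamma_\nu}\big(2^{-l/p}c_f(j,l)\big)^2\mathbf 1_{E_{j,l}}\Big)^{1/2}.$$
Then $Sf\le(\sum_\nu H_\nu^2)^{1/2}$. Since $a\neq0$, the array $c_f$ is lacunary on the intersection of a group with a column. Lemma 2.2 and $q\le\rho$ give
$$\|H_\nu\|_{L^{p,\rho}}\lesssim\|H_\nu\|_{L^{p,q}}\lesssim\|c_f\|_{\ell^q(\Gamma_\nu)}.$$
By (5), it remains to sum these pieces. There are three cases.

- If $r<p$, we use $(\sum H_\nu^2)^{1/2}\le(\sum H_\nu^r)^{1/r}$ and the normability of $L^{p/r,\rho/r}$.
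- If $r=p<2$, regard $H=(H_\nu)$ as a function on $\mathbb Z\times\mathbb R^n$. Distribution functions add and $\rho\ge p$, so Minkowski's inequality gives $\|H\|_{L^{p,\rho}}^p\lesssim\sum_\nu\|H_\nu\|_{L^{p,\rho}}^p$. Interpolating the inclusions $L^k(\mathbb Z\times\mathbb R^n)\subset L^k(\ell^2)$, $k=1,2$, gives $L^{p,\rho}(\mathbb Z\times\mathbb R^n)\subset L^{p,\rho}(\ell^2)$.
- If $r=p=2$, then $q\le2\le\rho$, and $\|f\|_{L^{2,\rho}}\lesssim\|f\|_{L^2}\simeq\|c_f\|_{\ell^2}\le\|c_f\|$.

*Part 2).* Take $\varepsilon<\min(1,\rho)$. Case 1) of Theorem 3 and part 1) give
$$X\subset\dot B^{0,P}_{\rho,\varepsilon}(n,0)\subset L^{P,\rho}.\qquad∎$$

**Remark 3.2.** Interpolating a second time gives nothing new, as long as the slope changes. More precisely, Theorem 2 remains true for $A_i=\dot B^{s_i,p_i}_{w_i,q_i}(a_i,b_i)$, $i=0,1$, when $q_i<\infty$ and $a_i\ne a$. Indeed, case 2) of Theorem 3 gives, for small $\varepsilon$,
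$$\dot B^{s_i,p_i}_{q_i,\varepsilon}(a,b)\subset A_i\subset\dot B^{s_i,p_i}_{q_i,\infty}(a,b).$$
The outer spaces are interpolation spaces of one Besov couple, obtained by prolonging the segment slightly, so reiteration applies.

## 4 Sharpness of the conditions

We first convert arrays into functions. Let $x\geq0$ be finitely supported in $\mathbb H$. For $(j,l)$ in its support, choose a union $E_{j,l}$ of dyadic cubes of side $2^{-j}$, of total measure $2^{l+1}$. We only require the sets with the same $j$ to be disjoint. Let $f$ be a finite wavelet sum with
$$W_jf=\sum_l2^{-js-l/p}x(j,l)\mathbf 1_{E_{j,l}}.$$
Then
$$x(j,l)\le c_f(j,l)\le\sum_{k\ge-1}2^{-k/p}x(j,l+k),$$
so $\|f\|_X\simeq\|x\|$ by Lemma 3.2. We say that $f$ *realizes* $x$. Any finitely supported array can first be translated into $\mathbb H$.

We use three arrays, depending on a large integer $M$.

- Let $x_1$ be the indicator of $\{(0,l):1\le l\le M\}$. Then $\|x_1\|=M^{1/r}$.
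- Let $x_2^\alpha$ be the indicator of $\{(j,\lceil-\alpha j\rceil):1\le j\le M\}$. Then $\|x_2^\alpha\|=M^{1/q}$ if $\alpha=a$, and $\|x_2^\alpha\|\simeq M^{1/r}$ otherwise.
- For $q<\infty$ and each $k=1,\dots,M$, let $x_3^\beta$ take the value $2^{-k}$ at $\lceil2^{kq}\rceil$ points satisfying $0\le aj+l+q\beta k<1$, all the points being distinct. Then $\|x_3^\beta\|\simeq M^{1/q}$ if $\beta=b$, and $\|x_3^\beta\|\simeq M^{1/r}$ otherwise.

***Proof of Theorem 3, necessity.*** Suppose that $X\subset X'$. Realizing single points shows that $2^{j(s'-s)+l(1/p'-1/p)}$ is bounded on $\mathbb H$. This forces $s-n/p=s'-n/p'$ and $p\le p'$.

If $p<p'$, arrays supported in $D_{-1}$ give $\mathbf t(X)\subset\mathbf t(X')$.

If $p=p'$, then $\|x\|'\lesssim\|x\|$ for all finitely supported $x$. Letting $M\to\infty$, we find the following.

- The array $x_1$ gives $r\le r'$.
- If $a\ne a'$, then $x_2^a$ gives $q\le r'$, and $x_2^{a'}$ gives $r\le q'$.
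- If $a=a'$, then $x_2^a$ gives $q\le q'$.
- If $a=a'$, $q=q'$ and $b\neq b'$, then $q<\infty$. The array $x_3^b$ gives $q\le r'$, and $x_3^{b'}$ gives $r\le q$.

The criterion for $X=X'$ follows by applying the embedding criterion in both directions.

Finally, suppose that $X=\dot B^{s',p'}_{q'}$. Single points give $(s',p')=(s,p)$. The Besov quasi-norm of a function realizing $x$ is then comparable to $\|x\|_{\ell^{q'}_j(\ell^p_l)}$. The arrays $x_1$, $x_2^a$ and $x_2^{a+1}$ give respectively $r=p$, $q=q'$ and $r=q'$. Conversely, $X=\dot B^{s,p}_p$ when $p=q=r$. ∎

***Proof of Theorem 4, necessity.*** If $f$ realizes $x$, then $(Sf)^*(2^l)\ge2^{-js-l/p}x(j,l)$ for every $j$. By (4) and (5),
$$\|f\|_{L^{P,\rho}}\gtrsim\Big\|\Big(\max_j2^{-(l+nj)s/n}x(j,l)\Big)_l\Big\|_{\ell^\rho}.\tag{9}$$
Applied to arrays supported in $D_{-1}$, this proves part 2).

Now let $s=0$ and $a\ne0$. The arrays $x_1$ and $x_2^a$ each occupy $\gtrsim M$ columns, so (9) gives $r\le\rho$ and $q\le\rho$.

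The array $x_2^0$ has quasi-norm comparable to $M^{1/r}$. If we realize it with pairwise disjoint sets $E_{j,0}$, then $\|Sf\|_{L^{p,\rho}}\simeq M^{1/p}$. If all these sets equal the same union of two unit cubes, then $\|Sf\|_{L^{p,\rho}}\simeq M^{1/2}$. Hence $r\le\min(p,2)$.

It remains to consider $p=r=2$. Fix an integer $d\ge1$, put $M=2^d$, and let $J$ be a large integer. Let $x$ be the indicator of the points
$$(j,l)=\big(mJ+\lceil k/a\rceil,\,-1-k\big),\qquad1\le m\le M,\quad1\le k\le d.$$
At these points $aj+l=amJ+O(1)$. So the points with a given $m$ lie in boundedly many groups, and different values of $m$ use different groups. Therefore $\|x\|\simeq M^{1/2}d^{1/q}$.

For large $J$, all the points satisfy $j\ge d$, and we may realize $x$ with the sets
$$E_{m,k}=\big\{y\in[0,1)^n:\ (y_1-m/M)\bmod1\in[2^{-k},2^{1-k})\big\}.$$
For each $k$, every point of the unit cube belongs to exactly $M2^{-k}$ of them. On that cube,
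$$(Sf)^2=\sum_{m,k}2^{k+1}\mathbf 1_{E_{m,k}}=2Md.$$
The embedding would give $(Md)^{1/2}\lesssim M^{1/2}d^{1/q}$ for every $d$, which forces $q\le2$. ∎
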